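\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{{\rm\,d}}
\newcommand{\e}{{\rm e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\PM}{\mathcal{P}\!\mathcal{M}}

\begin{document}
\title{Exact size thresholds for parabolic systems\\ of the Keller--Segel type with a large diffusion parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, as the diffusion parameter $\tau$ tends to infinity, the critical size of the data in $\PM^{d-2}$ for the two toy models of the Keller--Segel system due to Biler, Boritchev and Brandolese. For $d\ge3$ and a natural normalization of the norm, this size is asymptotic to $\tau/\ln\tau$ for the first model. For the second it is asymptotic to $\ell_d\tau$, where $\ell_d$ is the critical size for the quadratic heat equation. For $d=2$ both critical sizes vanish. The existence result for the first model also holds for the doubly parabolic Keller--Segel system in all dimensions $d\ge2$. In the plane, we show that the largest mass of a self-similar solution of that system is asymptotic to $4\pi\tau/\ln\tau$.
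\end{abstract}

\section{Introduction and main results}

We consider three Cauchy problems of the form
\[
\left\{
\begin{aligned}
&u_t=\Delta u+N,\\
&\tau\varphi_t=\Delta\varphi+u,\\
&u(0)=u_0,\quad \varphi(0)=0,
\end{aligned}
\right.
\qquad x\in\R^d,\ t>0,
\]
corresponding to the nonlinearities
\begin{align}
N&=-u\Delta\varphi,\tag{TM}\\
N&=(\Delta\varphi)^2,\tag{TM'}\\
N&=-\nabla\cdot(u\nabla\varphi).\tag{PP}
\end{align}
The third is the doubly parabolic Keller--Segel system. The first two are the toy models of Biler, Boritchev and Brandolese \cite{BBB2}, and for $\tau=0$ they reduce to
\begin{equation}
W_t=\Delta W+W^2.\tag{NLH}
\end{equation}

A large $\tau$ allows large global solutions. For (PP) in the plane, this was found for self-similar solutions in \cite{BCD}, and for general data of size $\tau^{1/2-\eps}$ in \cite{BGK,CEM}. The best general condition known to us is
\[
\|u_0\|_{\PM^{d-2}}:=\operatorname*{ess\,sup}_{\xi}|\xi|^{d-2}|\widehat u_0(\xi)|\lesssim \tau/(\ln\tau)^3 .
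\]
It was obtained in \cite{BBB1} for (PP) with $d\ge2$, and in \cite[Theorem 3.2]{BBB2} for the toy models with $d\ge3$. In the opposite direction, \cite[Sec.~4]{BBB2} gives blowup for data of size $\tau$ for (TM), and of size $\tau^2$ for (TM').

We close both gaps, including the leading constants. Normalize the norm by
\[
\|f\|_*=\mu_d^{-1}\|f\|_{\PM^{d-2}},\qquad \mu_d=2(2\pi)^d/|\mathbb S^{d-1}|.
\]
For $d\ge3$ the Chandrasekhar profile $u_*=2(d-2)|x|^{-2}$ has $\widehat u_*=\mu_d|\xi|^{2-d}$, so $\|u_*\|_*=1$. For $d=2$ we have $\mu_2=4\pi$. The \emph{critical size} of an equation is the supremum of the numbers $A\ge0$ such that every real $u_0\in\Sch(\R^d)$ with $\|u_0\|_*\le A$ generates a global classical solution. We denote it by $\A(\tau)$ for (TM), by $\A'(\tau)$ for (TM'), and by $\ell_d$ for (NLH). The results of \cite{BBB2} correspond to
\[
\tau/(\ln\tau)^3\lesssim\A(\tau)\lesssim\tau,\qquad \tau/(\ln\tau)^3\lesssim\A'(\tau)\lesssim\tau^2\qquad(d\ge3).
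\]

\begin{theorem}\label{main}
Let $\tau\ge3$.
\begin{itemize}
\item[(i)] If $d\ge3$, then $\displaystyle \A(\tau)=\frac{\tau}{\ln\tau+O(\ln\ln\tau)}$ as $\tau\to\infty$.
\item[(ii)] If $d\ge3$, then $0<\ell_d\le1$, $\ \A'(\tau)\ge\ell_d\,(\tau-1)^2/\tau$, and $\displaystyle\lim_{\tau\to\infty}\A'(\tau)/\tau=\ell_d$.
\item[(iii)] If $d=2$, then $\A(\tau)=\A'(\tau)=0$.
\end{itemize}
\end{theorem}

Thus exactly one logarithm is needed for (TM), and none for (TM'). Part (iii) gives a negative answer to the question in \cite[Remark 3.5]{BBB2}.

Section~\ref{sec:PM} contains the existence results. They hold for general pseudomeasure data, and the one for (TM) also covers (PP) for $d\ge2$. In place of a contraction we use supersolutions in Fourier variables. Domination on the Fourier side is a known device for the Navier--Stokes equations \cite{LJS,LR}; the new element is a supersolution that follows the nonlinear growth across the frequencies $1/t\le|\xi|^2\le\tau/t$. Section~\ref{sec:BU} treats blowup. There the dyadic iteration of Montgomery-Smith \cite{MS}, used for chemotaxis in \cite{BB,BBB2}, serves only to give a rough a priori bound. The sharp constant for (TM) comes from an inequality between Gaussian moments, in the spirit of \cite{Fu,We}. Section~\ref{sec:SS} shows that for (PP) in the plane our constant is the exact one for self-similar solutions. We do not prove finite time blowup for (PP).

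\subsection*{Notation}
Throughout, $\tau\ge3$, $L=\ln\tau$ and $\kappa=\tau/(\tau-1)$. Unless otherwise indicated, the constants $c,C,C_d$ and those implicit in $\lesssim$ depend only on $d$. We use $\widehat f(\xi)=\int \e^{-i\xi\cdot x}f(x)\dd x$ and $\mathcal X=L^\infty(0,\infty;\PM^{d-2})$. We set $h(\xi)=2|\xi|^{2-d}/|\mathbb S^{d-1}|$, so that
\begin{equation}\label{polar}
\int_{\R^d}h(\xi)f(|\xi|^2)\dd\xi=\int_0^\infty f(\rho)\dd\rho .
\end{equation}
For $d\ge3$ and real $j>1$, let
\[
g_j(x)=2(d-2)\int_{1/j}^{j}\e^{-a|x|^2}\dd a .
\]
These are positive Schwartz functions, and $0<(2\pi)^{-d}\widehat g_j\nearrow h$ as $j\to\infty$.

\section{Global solutions in pseudomeasure spaces}\label{sec:PM}

In this section we prove the following three statements.

\begin{theorem}\label{exTM}
Consider {\rm(TM)} with $d\ge3$, or {\rm(PP)} with $d\ge2$. There exists $C_d>0$ such that, if
\[
\|u_0\|_*<\frac{\tau}{\ln\tau+C_d\ln\ln\tau},
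\]
then there is a global mild solution $u\in\mathcal X$, and
\begin{equation}\label{decay}
|\widehat u(\xi,t)|\lesssim\tau\,|\xi|^{2-d}(1+t|\xi|^2)^{-1}(1+t|\xi|^2/\tau)^{-1/4}.
\end{equation}
For {\rm(TM)} and real $u_0\in\Sch$, this is a global classical solution.
\end{theorem}

\begin{theorem}\label{exTM2}
Let $d\ge3$. Then $0<\ell_d\le1$. If $\|u_0\|_*<\ell_d(\tau-1)^2/\tau$, then {\rm(TM')} has a global mild solution $u\in\mathcal X$. For real $u_0\in\Sch$ it is classical.
\end{theorem}

In both theorems the solution is the only one below the majorant constructed in the proof; see Lemma~\ref{major}. The logarithm in Theorem~\ref{exTM} disappears for data concentrated around a single scale.

\begin{proposition}\label{onescale}
Let $d\ge3$ and $b(\xi)=|\xi|^{2-d}\min\{|\xi|^{1/2},|\xi|^{-1/2}\}$. There exists $c_d>0$ such that every real $u_0\in\Sch$ with $|\widehat u_0|\le c_d\,\tau b$ generates a global classical solution of {\rm(TM)}.
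\end{proposition}

\subsection{Majorants}

Put $U=(2\pi)^{-d}\widehat u/\tau$ and $V=(2\pi)^{-d}|\xi|^2\widehat\varphi$. The condition $\|u_0\|_*\le\eps\tau$ becomes $|U_0|\le\eps h$. The second equation gives
\[
V(\xi,t)=\Lambda U(\xi,t):=\int_0^t|\xi|^2\e^{-(t-s)|\xi|^2/\tau}U(\xi,s)\dd s,
\]
and the first one becomes
\begin{equation}\label{mild}
U=\e^{-t|\xi|^2}U_0+B(U,U),\qquad B(U,U')=\int_0^t\e^{-(t-s)|\xi|^2}n(U,U')(s)\dd s .
\end{equation}
For (TM), (TM') and (PP), the term $n(U,U')$ is, respectively,
\[
U*\Lambda U',\qquad \tau^{-1}\Lambda U*\Lambda U',\qquad
\int\frac{\xi\cdot\eta}{|\eta|^2}\,U(\xi-\eta)\,\Lambda U'(\eta)\dd\eta .
\]
Equation (NLH) also has the form \eqref{mild}, with unknown $Y=(2\pi)^{-d}\widehat W$ and $n(Y,Y')=Y*Y'$. As in \cite{BBB2}, a mild solution satisfies \eqref{mild} almost everywhere, with absolutely convergent integrals. Applying $\Lambda$ to \eqref{mild}, we find
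\begin{equation}\label{VE}
V=E(t)U_0+\int_0^tE(t-s)\,n(U,U)(s)\dd s,\qquad
E(t)=\kappa\bigl(\e^{-t|\xi|^2/\tau}-\e^{-t|\xi|^2}\bigr)\ge0 .
\end{equation}

Let $\bar B=B$ for the toy models and for (NLH). For (PP), define $\bar B$ by replacing $\xi\cdot\eta/|\eta|^2$ with $|\xi|/|\eta|$. A \emph{supersolution with datum} $Z_0\ge0$ is a measurable $Z\ge0$, finite a.e., such that
\[
Z\ge\e^{-t|\xi|^2}Z_0+\bar B(Z,Z).
\]
Let $U^{(k)}$ be the successive approximations for \eqref{mild}, starting from $U^{(0)}=0$. Let $X^{(k)}$ be those obtained with $|U_0|$ and $\bar B$ in place of $U_0$ and $B$. They increase to a limit $X$, the minimal nonnegative solution of $X=X^{(1)}+\bar B(X,X)$.

\begin{lemma}\label{major}
Let $Z$ be a supersolution with datum $Z_0$, and let $|U_0|\le\lambda Z_0$ with $0<\lambda\le1$. Then $U^{(k)}$ converges a.e.\ to a mild solution $U$, and $|U|\le X\le\lambda Z$. If $\lambda<1$, no other mild solution $U'$ satisfies $|U'|\le\lambda Z$.
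\end{lemma}

\begin{proof}
Induction gives $|U^{(k)}|\le X^{(k)}\le\lambda Z$ and $|U^{(k+1)}-U^{(k)}|\le X^{(k+1)}-X^{(k)}$. Existence follows by dominated convergence.

Let $D=\lambda Z-X$. We have $\bar B(\lambda Z,\lambda Z)\le\lambda(\lambda Z-X^{(1)})$ and $\bar B(X,X)\ge\lambda(X-X^{(1)})$. Hence $\bar B(X+D,X+D)-\bar B(X,X)\le\lambda D$. By bilinearity and positivity,
\[
\bar B(X+aD,X+aD)-\bar B(X,X)\le a\lambda D\qquad(0\le a\le1).
\]
So for a mild solution, $|U'|\le X+aD$ implies $|U'|\le X+a\lambda D$. Iterating from $a=1$ gives $|U'|\le X$. Then $|U'-U^{(k)}|\le X-X^{(k)}$ by induction, and $U'=U$.
\end{proof}

We now make the notion of a classical solution precise. With $v=-\Delta\varphi$ and $w=u+(\tau-1)v$, the toy models become semilinear:
\begin{equation}\label{semi}
u_t=\Delta u+N,\qquad w_t=\tau^{-1}\Delta w+N,\qquad u(0)=w(0)=u_0,
\end{equation}
where $N=uv$ or $N=v^2$. For real $u_0\in\Sch$, the classical solution is the unique maximal solution of \eqref{semi} that is bounded on compact subintervals of its life span $[0,t^*)$.

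If $t^*<\infty$, then $\|u(t)\|_\infty$ itself is unbounded. For (TM), this holds because the equation for $w$ is linear once $u$ is given. For (TM'), comparing the two heat kernels gives $0\le w-\e^{t\Delta/\tau}u_0\le\tau^{d/2}(u-\e^{t\Delta}u_0)$.

\begin{lemma}\label{reg}
Consider {\rm(TM)}, {\rm(TM')} or {\rm(NLH)} with a real datum $u_0\in\Sch$.
\begin{itemize}
\item[(a)] If $\widehat u_0\ge0$, then the functions $U,V$ (resp.\ $Y$) associated with the classical solution are nonnegative, even in $\xi$, and belong to $C([0,t^*);L^1)$.
\item[(b)] Let $m(t)$ denote $\tau\|X(t)\|_1$, $\|\Lambda X(t)\|_1$ or $\|X(t)\|_1$, respectively. If $m\in L^1_{\rm loc}(0,\infty)$, then $t^*=\infty$, and the classical solution is given by $\lim U^{(k)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $[U]_t=\int\sup_{s\le t}|U(\xi,s)|\dd\xi$. Then $[\Lambda U]_t\le\tau[U]_t$, and so $\|n(U,U')(t)\|_1\le\tau[U]_t[U']_t$. The successive approximations therefore converge in this norm for a short time. The construction can be restarted at any time $t_0$, adding $\e^{-(t-t_0)|\xi|^2/\tau}V(t_0)$ to $\Lambda U$. The time step depends only on $\tau$ and $\|U(t_0)\|_1+\|V(t_0)\|_1$.

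(a) The scheme preserves nonnegativity, and then $\|U\|_1+\|V\|_1=u(0,t)/\tau+v(0,t)$. So it can be continued up to $t^*$. Evenness follows because $u$ and $\widehat u$ are both real. The case of (NLH) is identical.

(b) By the local construction, $m$ is bounded near $t=0$. From
\[
[X^{(k+1)}]_t\le\|U_0\|_1+\int_0^tm(s)[X^{(k)}]_s\dd s
\]
we get $[X]_t\le\|U_0\|_1\exp\int_0^tm$. Hence $\lim U^{(k)}$ defines a mild solution of \eqref{semi}, or of (NLH), that is bounded on every bounded time interval.
\end{proof}

\subsection{The systems (TM) and (PP)}

Let $\theta=0$ for (TM) and $\theta=1$ for (PP), so that $d-2+\theta\ge1$. Let $K\ge1$ be a constant to be fixed later, and put
\[
\gamma_*=\frac1{16(1+K)},\qquad \chi(\rho)=(1+\rho/\tau)^{-1/4}.
\]
Define $\gamma$ by $\gamma(0)=\eps$ and
\begin{equation}\label{ode}
\gamma'=\gamma^2(1+K\gamma)\,\frac{\chi(\rho)}{1+\rho}\,\bigl(1+K(1+\rho)^{-1/4}\bigr).
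\end{equation}
Without the corrections $K$ and $\chi$, we would have $\gamma=\eps/(1-\eps\ln(1+\rho))$. This is finite on $[0,\tau]$ roughly when $\eps\ln\tau<1$, which explains the threshold. Our supersolution will be
\begin{equation}\label{Z}
Z(\xi,t)=h(\xi)F(t|\xi|^2),\qquad F(\rho)=\eps\,\e^{-\rho}+\gamma'(\rho).
\end{equation}

\begin{lemma}\label{small}
There exists $C(K)$ such that, if $1/\eps=L+C(K)\ln L$, then $\gamma$ is defined on $[0,\infty)$ and $\gamma\le\gamma_*$.
\end{lemma}

\begin{proof}
We have
\[
\int_0^\infty\frac{\chi}{1+\rho}\bigl(1+K(1+\rho)^{-1/4}\bigr)\dd\rho\le\ln(1+\tau)+4+4K,
\]
whereas, for $\eps<\gamma_*$,
\[
\int_\eps^{\gamma_*}\frac{\dd\gamma}{\gamma^2(1+K\gamma)}\ge\frac1\eps-\frac1{\gamma_*}-K\ln\frac1\eps .
\]
Since $\ln L\ge\ln\ln3>0$ and $1/\eps\le(1+C(K))L$, the second quantity exceeds the first when $C(K)$ is large.
\end{proof}

We take $\eps$ as in this lemma. \emph{All the constants in the next two lemmas are independent of $K$.} From $\gamma\le\gamma_*$ and \eqref{ode} we obtain
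\begin{equation}\label{Fb}
0\le\gamma'\le\frac{\gamma\chi}{8(1+\rho)},\qquad
F\lesssim\frac{\gamma^2}{1+\rho}+\frac{\gamma}{(1+\rho)^{5/4}} .
\end{equation}
In particular,
\begin{equation}\label{slow}
\gamma(\rho)\le\gamma(\sigma)\le\gamma(\rho)\Bigl(\frac{1+\sigma}{1+\rho}\Bigr)^{1/8}\qquad(\sigma\ge\rho).
\end{equation}
Let $H(\rho)=\int_0^\rho F=\gamma(\rho)-\eps\e^{-\rho}$. We have $\Lambda Z=h\,G(t|\xi|^2)$, where $G'+G/\tau=F$ and $G(0)=0$.

\begin{lemma}\label{Gb}
We have $G\le H\chi\le\gamma\chi$.
\end{lemma}

\begin{proof}
First, $\rho\,\eps\e^{-\rho}\le\chi\,\eps(1-\e^{-\rho})\le\chi H$, because $\chi\ge\e^{-\rho/4}$ and $1-\e^{-\rho}\ge\rho\e^{-\rho/2}$. Next, $H\ge\gamma(1-\e^{-\rho})\ge\gamma\rho/(1+\rho)$, so $\rho\gamma'\le\chi H/8$ by \eqref{Fb}. Thus $\rho F\le\frac98\chi H$. Using $\chi'\ge-\chi/(4\tau)$ and $1-\chi\le\rho/(4\tau)$, we get
\[
(H\chi)'+\frac{H\chi}\tau-F=H\Bigl(\chi'+\frac\chi\tau\Bigr)-(1-\chi)F\ge\frac{3\chi H-\rho F}{4\tau}\ge0 .\qedhere
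\]
\end{proof}

By rotation and scale invariance, there is a function $J\ge0$ such that
\[
\int\Bigl(\frac{|\xi|}{|\eta|}\Bigr)^{\theta}Z(\xi-\eta,t)\,\Lambda Z(\eta,t)\dd\eta=|\xi|^2h(\xi)J(t|\xi|^2).
\]
Consequently
\begin{equation}\label{BJ}
\bar B(Z,Z)=h(\xi)\int_0^\rho\e^{-(\rho-\sigma)}J(\sigma)\dd\sigma,\qquad\rho=t|\xi|^2 .
\end{equation}
The essential point of the next estimate is that its leading coefficient is $1$.

\begin{lemma}\label{conv}
With $\omega(\rho)=\rho^{-1/4}+\rho^{-1/2}$, we have
\[
J(\rho)\le\frac{\gamma(\rho)^2\chi(\rho)}{1+\rho}\bigl(1+C\gamma(\rho)+C\omega(\rho)\bigr).
\]
\end{lemma}

\begin{proof}
Take $t=1$ and $\rho=|\xi|^2$, and let $\psi(\eta)=|\eta|^{2-d-\theta}(\gamma\chi)(|\eta|^2)$. By Lemma~\ref{Gb},
\[
J(\rho)\le\frac{\gamma(\rho)\chi(\rho)}{\rho}\,I,\qquad
I=\int h(\zeta)F(|\zeta|^2)\frac{\psi(\xi-\zeta)}{\psi(\xi)}\dd\zeta .
\]
By \eqref{Fb}, $|\nabla\ln\psi(\eta)|\le C/|\eta|$. We write $I=I_1+I_2+I_3$ according to the size of $\zeta$, and use \eqref{polar}.

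For $|\zeta|\le|\xi|/2$, we have $\psi(\xi-\zeta)/\psi(\xi)\le1+C|\zeta|/|\xi|$. Therefore
\[
I_1\le H(\rho)+C\int_0^\rho F(\sigma)(\sigma/\rho)^{1/2}\dd\sigma .
\]
For $|\xi|/2\le|\zeta|\le2|\xi|$, the vector $\eta=\xi-\zeta$ satisfies $|\eta|\le3|\xi|$. On that ball $\psi(\eta)/\psi(\xi)\lesssim(|\xi|/|\eta|)^{d-1/2}$, which is integrable. Therefore
\[
I_2\lesssim\rho\sup_{\rho/4\le\sigma\le4\rho}F(\sigma).
\]
For $|\zeta|\ge2|\xi|$, we have $\psi(\xi-\zeta)\lesssim\psi(\zeta)$. Using $d-2+\theta\ge1$ and \eqref{slow},
\[
I_3\lesssim\int_\rho^\infty F(\sigma)\Bigl(\frac\rho\sigma\Bigr)^{1/2}\Bigl(\frac{1+\sigma}{1+\rho}\Bigr)^{1/8}\dd\sigma .
\]
We insert the bound \eqref{Fb} for $F$, and compare $\gamma(\sigma)$ with $\gamma=\gamma(\rho)$ by \eqref{slow}. The last integrand is then $O(\sigma^{-9/8})$ at infinity, and we obtain
\[
I\le\gamma+C\gamma^2+C\gamma\rho^{-1/4}\quad(\rho\ge1),\qquad
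I\le C\gamma\rho^{1/2}\quad(\rho\le1).
\]
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exTM}]
For $\sigma\le\rho$,
\[
\frac{\chi(\sigma)/(1+\sigma)}{\chi(\rho)/(1+\rho)}\le\Bigl(\frac{1+\rho}{1+\sigma}\Bigr)^{5/4}\le1+\frac{(1+\rho-\sigma)^2}{1+\sigma}.
\]
Since $\gamma$ is increasing and $(1+\sigma)^{-1}\le\omega(\sigma)$, Lemma~\ref{conv} gives
\[
J(\sigma)\le\frac{\gamma(\rho)^2\chi(\rho)}{1+\rho}\Bigl(1+C\gamma(\rho)+C(1+\rho-\sigma)^2\omega(\sigma)\Bigr).
\]
Moreover, $\int_0^\rho\e^{-(\rho-\sigma)}(1+\rho-\sigma)^2\omega(\sigma)\dd\sigma\lesssim(1+\rho)^{-1/4}$. Hence
\[
\int_0^\rho\e^{-(\rho-\sigma)}J(\sigma)\dd\sigma\le\frac{\gamma^2\chi}{1+\rho}\bigl(1+C_1\gamma+C_1(1+\rho)^{-1/4}\bigr),
\]
where $C_1\ge1$ depends only on $d$. We now fix $K=C_1$ and $C_d=C(K)$. By \eqref{ode}, the right-hand side is at most $\gamma'(\rho)$. By \eqref{Z} and \eqref{BJ}, $Z$ is then a supersolution with datum $\eps h$.

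Lemma~\ref{major} applies with some $\lambda<1$, and \eqref{decay} follows from $F\lesssim\chi/(1+\rho)$. Finally, $\|Z(t)\|_1\le\gamma_*/t$, so Lemma~\ref{reg}(b) gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{onescale}]
The function $\beta=|\xi|^{-2}b$ is integrable, and $\beta*b\le C_2b$. To see this, split $\int\beta(\xi-\eta)b(\eta)\dd\eta$ at $|\eta|=|\xi|/2$. In the outer region, $b(\eta)\lesssim b(\xi)$. In the inner region, $\beta(\xi-\eta)\lesssim|\xi|^{-2}b(\xi)$ and $\int b(\eta)\dd\eta\lesssim|\xi|^2$.

Let $S_k=|\xi|^2\int_0^\infty X^{(k)}\dd t$. Then $\Lambda X^{(k)}\le S_k$, and so $S_{k+1}\le|U_0|+(|\xi|^{-2}S_k)*S_k$. If $|U_0|\le b/(4C_2)$, induction gives $S_k\le b/(2C_2)$. Thus $\int_0^\infty\|X(t)\|_1\dd t<\infty$, and Lemma~\ref{reg}(b) applies.
\end{proof}

\subsection{The system (TM')}

We compare (TM') with (NLH) in the slow time $t/\tau$. Call $\ell>0$ \emph{admissible} if (NLH) has a supersolution $Y$ with datum $\ell h$ such that
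\begin{equation}\label{adm}
\sup_{t,R>0}R^{-2}\int_{|\xi|\le R}Y(\xi,t)\dd\xi<\infty .
\end{equation}

\begin{lemma}\label{nlh}
Let $d\ge3$. Then $0<\ell_d\le1$, and $\ell_d$ is the supremum of the admissible numbers. For $\ell<\ell_d$, the minimal solution of {\rm(NLH)} with datum $\ell h$ has the form $h(\xi)F_\ell(t|\xi|^2)$, with $F_\ell\in L^1\cap L^\infty(0,\infty)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\ell$ be admissible, with supersolution $Y$. We use the weight familiar from analyticity estimates for the Navier--Stokes equations \cite{LR}. For $a>0$, put $\widetilde Y=\e^{-2a\sqrt t|\xi|}Y$. The triangle inequality and
\[
2(\sqrt t-\sqrt s)|\xi|\le1+(t-s)|\xi|^2
\]
give
\[
\widetilde Y(t)\ge\e^{-a}\Bigl(\e^{-(1+a)t|\xi|^2}\ell h+\int_0^t\e^{-(1+a)(t-s)|\xi|^2}(\widetilde Y*\widetilde Y)(s)\dd s\Bigr).
\]
Hence $\frac{\e^{-a}}{1+a}\widetilde Y(\xi,\frac t{1+a})$ is a supersolution with datum $\frac{\e^{-2a}}{1+a}\ell h$. By \eqref{adm}, its $L^1$ norm is $O(1/t)$.

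So for each $\ell'<\ell$, the minimal solution with datum $\ell'h$ has $L^1$ norm $O(1/t)$. By Lemma~\ref{reg}(b), $\ell'\le\ell_d$. This minimal solution is radial and self-similar, as are its approximations. It therefore equals $hF_{\ell'}(t|\xi|^2)$ with $F_{\ell'}\in L^1$. As in \eqref{BJ},
\[
F_{\ell'}(\rho)=\ell'\e^{-\rho}+\int_0^\rho\e^{-(\rho-\sigma)}J_{\ell'}(\sigma)\dd\sigma,\qquad J_{\ell'}\ge0 .
\]
Thus $\sup F_{\ell'}\le\ell'+\int J_{\ell'}=\int F_{\ell'}<\infty$.

\emph{Step 2.} Let $0<\ell<\ell_d$. The solutions $W_j$ of (NLH) with data $\ell g_j$ are global, and $Y_j=(2\pi)^{-d}\widehat W_j\ge0$. We use the classical argument of \cite{Fu,We}. By Jensen's inequality, $z(\sigma)=(\e^{(s-\sigma)\Delta}W_j(t+\sigma))(0)$ satisfies $z'\ge z^2$ on $[0,s]$. Hence
\[
\int\e^{-s|\xi|^2}Y_j(\xi,t)\dd\xi=z(0)\le1/s .
\]
Taking $t=0$ and $j\to\infty$ gives $\ell\le1$. By Fatou's lemma, $\liminf_jY_j$ is a supersolution with datum $\ell h$ that satisfies \eqref{adm}. So $\ell$ is admissible.

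\emph{Step 3.} It remains to find one admissible number. Let $Y=2\ell h(1+t|\xi|^2)^{-1/3}$, which satisfies \eqref{adm}. We have $Y\lesssim\ell t^{-1/3}|\xi|^{4/3-d}$ and $2(d-\frac43)>d$. Hence $Y*Y\lesssim\ell^2|\xi|^2h\,(t|\xi|^2)^{-2/3}$, and
\[
B(Y,Y)\lesssim\ell^2h\,(1+t|\xi|^2)^{-2/3}.
\]
For small $\ell$, $Y$ is therefore a supersolution with datum $\ell h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exTM2}]
Choose $\ell<\ell_d$ with $\|u_0\|_*<\kappa^{-2}\ell\tau$, and let $Y=hF_\ell(t|\xi|^2)$. Set $\bar V(t)=\kappa^{-1}Y(t/\tau)$ and
\[
Z=\kappa^{-2}\ell h\,\e^{-t|\xi|^2}+\tau^{-1}\int_0^t\e^{-(t-s)|\xi|^2}(\bar V*\bar V)(s)\dd s .
\]
Bounding $\e^{-t|\xi|^2}$ by $\e^{-t|\xi|^2/\tau}$ and using the equation for $Y$, we get $Z\le\kappa^{-2}Y(t/\tau)$. In the same way, the formula \eqref{VE} for $\Lambda Z$ and the bound $E(t)\le\kappa\e^{-t|\xi|^2/\tau}$ give $\Lambda Z\le\bar V$. Thus $Z$ is a supersolution for (TM') with datum $\kappa^{-2}\ell h$, and Lemma~\ref{major} applies.

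The solution lies in $\mathcal X$ because $F_\ell$ is bounded. Lemma~\ref{reg}(b) applies because $\|\bar V(t)\|_1\le\tau\|F_\ell\|_1/t$.
\end{proof}

\section{Finite time blowup for both toy models}\label{sec:BU}

Throughout this section $u_0\in\Sch$ is real and $\widehat u_0\ge0$. By Lemma~\ref{reg}(a), $U,V\ge0$. For $t\ge t_0\ge0$, the equations then give
\begin{equation}\label{low}
\begin{gathered}
U(t)\ge\e^{-(t-t_0)|\xi|^2}U(t_0),\qquad V(t)\ge\e^{-(t-t_0)|\xi|^2/\tau}V(t_0),\\
V(t)\ge(t-t_0)|\xi|^2\e^{-(t-t_0)|\xi|^2}U(t_0).
\end{gathered}
\end{equation}
All our blowup results start from the following bound.

\begin{lemma}\label{apriori}
There exists $K_d\ge1$, independent of $\tau$, such that if $t^*=\infty$, then for all $t\ge0$ and $R>0$,
\[
\int_{|\xi|\le R}U(\xi,t)\dd\xi\le K_dR^2\ \text{ for {\rm(TM)}},\qquad
\int_{|\xi|\le R}V(\xi,t)\dd\xi\le K_dR^2\ \text{ for {\rm(TM')}}.
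\]
\end{lemma}

\begin{proof}
Fix $\xi_0\ne0$ and $t_0\ge0$. Let $R_j=2^j|\xi_0|$, and let $\mathcal B_j$ be the ball with center $2^j\xi_0$ and radius $R_j/2$. Since $\mathcal B_j+\mathcal B_j=\mathcal B_{j+1}$,
\[
\int_{\mathcal B_{j+1}}f*g\ge\int_{\mathcal B_j}f\int_{\mathcal B_j}g\qquad(f,g\ge0).
\]

For (TM), put $t_{j+1}=t_j+2R_j^{-2}$ and $m_j=R_j^{-2}\int_{\mathcal B_j}U(t_j)$. For $t\in[t_j+R_j^{-2},t_{j+1}]$, \eqref{low} shows that $\int_{\mathcal B_j}U(t)$ and $\int_{\mathcal B_j}V(t)$ are both at least $cm_jR_j^2$. For such $t$, we also have $(t_{j+1}-t)|\xi|^2\le9$ on $\mathcal B_{j+1}$. So \eqref{mild} gives $m_{j+1}\ge c_0m_j^2$, with an absolute constant $c_0>0$.

For (TM'), put $t_{j+1}=t_j+2\tau R_j^{-2}$ and $m_j=R_j^{-2}\int_{\mathcal B_j}V(t_j)$. For $t\in[t_j,t_j+\tau R_j^{-2}]$, \eqref{low} gives $\int_{\mathcal B_j}V(t)\ge cm_jR_j^2$. For such $t$ and $\xi\in\mathcal B_{j+1}$, the number $z=(t_{j+1}-t)|\xi|^2/\tau$ lies in $[1,18]$. Hence $E(t_{j+1}-t)\ge\e^{-z}-\e^{-3z}\ge c$. In \eqref{VE}, the length of the time interval cancels the factor $\tau^{-1}$ in $n$, and again $m_{j+1}\ge c_0m_j^2$.

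In both cases $(t_j)$ is bounded, so $(m_j)$ is bounded by Lemma~\ref{reg}(a). This forces $m_0\le1/c_0$. Each dyadic shell is covered by $C$ balls of the form $\mathcal B_0$ centered in that shell, and summing over the shells gives the claim.
\end{proof}

\begin{remark}
Let $u_0=Af$, with a fixed real $f\in\Sch\setminus\{0\}$ such that $\widehat f\ge0$, and let $d\ge3$. Both models blow up when $A\ge C(f)\tau$. For (TM), apply the lemma at $t=0$; this is essentially \cite[Theorem 4.1]{BBB2}. For (TM'), apply it at $t=\tau$, where $V\ge(\e^{-|\xi|^2}-\e^{-3|\xi|^2})U_0$. By Theorem~\ref{exTM2} and Proposition~\ref{onescale}, both solutions are global when $A\le c(f)\tau$. So for a fixed profile the critical amplitude has exact order $\tau$.
\end{remark}

\subsection{The model (TM)}

Blowup occurs at the smaller size $\tau/\ln\tau$ when the datum is large on a range of length scales of ratio $\sqrt\tau$.

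\begin{theorem}\label{buTM}
There exist $C_d$ and $\tau_d$ with the following property. If $\tau\ge\tau_d$ and, for some $r_0>0$,
\[
r\,(\e^{r\Delta}u_0)(0)\ge\frac{\tau}{\ln\tau-3\ln\ln\tau-C_d}\qquad\text{for all }r\in[r_0,\tau r_0],
\]
then the solution of {\rm(TM)} blows up in finite time.
\end{theorem}

For $s>0$ we introduce the moments
\[
P(s,t)=\int\e^{-s|\xi|^2}U\dd\xi,\qquad Q(s,t)=\int\e^{-s|\xi|^2}V\dd\xi,\qquad
\Phi(s,t)=\int\e^{-s|\xi|^2}\frac{V}{|\xi|^2}\dd\xi .
\]
Since $\Phi(s,t)=\int_0^tP(s+\frac{t-\sigma}\tau,\sigma)\dd\sigma$, the functions $P$ and $\Phi$ are $C^1$, and
\begin{equation}\label{Phi}
\Phi_s=-Q,\qquad\Phi_t=\tau^{-1}\Phi_s+P,\qquad\Phi(s,0)=0 .
\end{equation}

\begin{lemma}\label{key}
Let $s>0$, $0<t<t^*$ and $u_0\neq0$. The function $p(\sigma)=P(s+t-\sigma,\sigma)$ is nondecreasing on $[0,t]$, and
\[
\Phi(s,t)\le\ln\frac{P(s,t)}{P(s+t,0)}+\int_0^tp(\sigma)\dd\sigma .
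\]
\end{lemma}

\begin{proof}
Because $U$ is even,
\[
\int\e^{-s|\xi|^2}\,U*V\dd\xi=\iint\e^{-s|\zeta|^2-s|\eta|^2}\cosh(2s\,\zeta\cdot\eta)\,U(\zeta)V(\eta)\dd\zeta\dd\eta\ge PQ .
\]
Thus $P_t\ge P_s+PQ$. With $q(\sigma)=Q(s+t-\sigma,\sigma)$, this means $p'\ge pq\ge0$. By \eqref{Phi},
\[
\frac{\rm d}{{\rm d}\sigma}\Phi(s+t-\sigma,\sigma)=\Bigl(1-\frac1\tau\Bigr)q+p\le\frac{p'}p+p .
\]
Integrate over $[0,t]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{buTM}]
By scaling we may take $r_0=1$. Put $1/\eps=L-3\ln L-C_d$, and choose $\tau_d$ so that $1\le1/\eps\le L$. The hypothesis reads $P(r,0)\ge\eps/r$ for $1\le r\le\tau$. Suppose that $t^*=\infty$. Then Lemma~\ref{apriori} gives $P(s,t)\le K_d/s$.

For $0\le t\le\tau/2$, set
\[
s(t)=1-t/\tau\in[\tfrac12,1],\qquad r(t)=s(t)+t\in[1,\tfrac{\tau+1}2],\qquad y(t)=\Phi(s(t),t).
\]
By \eqref{Phi}, $y(0)=0$ and $y'=P(s(t),t)>0$. We use Lemma~\ref{key} in two ways. First, $p(\sigma)\le K_d/(r-\sigma)$ gives
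\begin{equation}\label{ybound}
y\le\ln\frac{K_d\,r}{\eps s}+K_d\ln\frac rs\le C_3L,
\end{equation}
where $C_3\ge1$ depends only on $K_d$. Second, $p(\sigma)\le p(t)=y'$ gives
\[
ry'\,\e^{ty'}\ge\eps\,\e^{y}.
\]
Let $\dot y={\rm d}y/{\rm d}\ln r=\kappa ry'$. Since $\dot y\ge ry'\ge ty'$, we get $\dot y\,\e^{\dot y}\ge\eps\e^y$. This has two consequences:
\[
\frac1{\dot y}\le1+\frac{\e^{-\dot y}}{\dot y}\le1+\frac{\e^{-y}}\eps,\qquad\qquad
2\dot y\ge\dot y+\ln\dot y\ge y-\ln\frac1\eps .
\]
We use the first for $y\le1+\ln(1/\eps)$ and the second for larger $y$. Together with \eqref{ybound}, they give
\[
L-\ln2\le\ln r(\tau/2)=\int_0^{y(\tau/2)}\frac{\dd y}{\dot y}\le\frac1\eps+1+\ln\frac1\eps+2\ln(C_3L).
\]
The right-hand side is at most $L-C_d+1+2\ln C_3$. This is a contradiction if $C_d>1+\ln2+2\ln C_3$.
\end{proof}

\subsection{The model (TM')}

\begin{theorem}\label{buTM2}
Let $d\ge3$ and $\ell>\ell_d$. For all sufficiently large $\tau$, the solution of {\rm(TM')} with $u_0=\ell\tau g_\tau$ blows up in finite time.
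\end{theorem}

\begin{proof}
Suppose that these solutions are global along a sequence $\tau\to\infty$. Put $Y_\tau(\xi,s)=V(\xi,\tau s)$. By \eqref{VE},
\[
Y_\tau(s)=E(\tau s)\,\ell(2\pi)^{-d}\widehat g_\tau+\int_0^sE(\tau(s-\sigma))\,(Y_\tau*Y_\tau)(\sigma)\dd\sigma .
\]
For $s>0$ and $\xi\ne0$, we have $E(\tau s)\to\e^{-s|\xi|^2}$ and $(2\pi)^{-d}\widehat g_\tau\to h$. Let $Y=\liminf Y_\tau$. By Fatou's lemma and Lemma~\ref{apriori}, $Y$ satisfies \eqref{adm} and is a supersolution of (NLH) with datum $\ell h$. So $\ell$ is admissible, which contradicts Lemma~\ref{nlh}.
\end{proof}

\subsection{The two-dimensional case}

In the plane, the logarithmic growth known for the critical Fujita exponent \cite{We} also occurs for the toy models.

\begin{theorem}\label{bu2}
Let $d=2$ and $\widehat u_0(0)>0$. Then the solutions of {\rm(TM)} and {\rm(TM')} blow up in finite time, however small $u_0$ is.
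\end{theorem}

\begin{proof}
Here the constants may depend on $u_0$ and $\tau$. Suppose that $t^*=\infty$. By \eqref{low} with $t_0=0$, there exists $s_0$ such that
\[
U(\xi,s)\ge c,\quad V(\xi,s)\ge c\qquad\text{for } s\ge s_0,\ \ \tfrac12\le\sqrt s\,|\xi|\le3 .
\]
Integrating over $1\le\sqrt s\,|\eta|\le2$ in the convolution, we find $n(U,U)(\xi,s)\ge c/s$ for $\sqrt s\,|\xi|\le\frac12$, in both models. Then \eqref{mild} gives
\begin{equation}\label{log}
U(\xi,t)\ge c\ln(t/s_0)\qquad\text{for }t\ge s_0,\ \ \sqrt t\,|\xi|\le\tfrac12 .
\end{equation}
For (TM) this contradicts Lemma~\ref{apriori} with $R=t^{-1/2}$ and $t$ large. For (TM') we get the same contradiction from $V(\xi,2t)\ge t|\xi|^2\e^{-t|\xi|^2}U(\xi,t)$.
\end{proof}

The bound \eqref{log} already holds for the approximation $U^{(2)}$. So for these data the iteration of \cite{BBB2} cannot produce a solution in $\mathcal X$.

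\begin{proof}[Proof of Theorem~\ref{main}]
The lower bounds are Theorems~\ref{exTM} and~\ref{exTM2}. For the upper bound in (i), note that $\|g_j\|_*\le1$. By \eqref{polar} and Dini's theorem, $r(\e^{r\Delta}g_j)(0)\to1$ uniformly on $[1,\tau]$ as $j\to\infty$. Hence Theorem~\ref{buTM} applies to $Ag_j$ with $j$ large, whenever $A>\tau/(L-3\ln L-C_d)$. The upper bound in (ii) is Theorem~\ref{buTM2}, and (iii) follows from Theorem~\ref{bu2}.
\end{proof}

\section{Self-similar solutions of (PP) in the plane}\label{sec:SS}

Let $d=2$. Consider positive self-similar solutions of (PP) whose profiles are $C^2$ and vanish at infinity. They are radial \cite{NSY}, so we can write $u=t^{-1}f(z)$ and $\varphi=\phi(z)$ with $z=|x|^2/(4t)$. The profile equations, integrated once (see \cite{BCD}), are
\begin{equation}\label{prof}
f'=(\phi'-1)f,\qquad-z\phi'(z)=\int_0^z\e^{-\tau(z-z')}f(z')\dd z',
\end{equation}
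and the mass is $M=4\pi\int_0^\infty f$. Let $M^*(\tau)$ be the supremum of these masses. Biler, Corrias and Dolbeault \cite{BCD} proved that
\[
\frac{4\pi}{\e}\,\frac{\tau-1}{\ln\tau}\le M^*(\tau)\le8\pi(\tau+1).
\]

\begin{theorem}
As $\tau\to\infty$, $\displaystyle\ M^*(\tau)=\frac{4\pi\tau}{\ln\tau+O(\ln\ln\tau)}$.
\end{theorem}

\begin{proof}
Let $0<M<4\pi\tau/(L+C_2'\ln L)$, where $C_2'$ is the constant of Theorem~\ref{exTM} for $d=2$. Apply that theorem to $u_0=M\delta_0$, for which $\|u_0\|_*=M/4\pi$. The solution is real, radial and self-similar, as are its approximations. By \eqref{decay}, $\widehat u(1)$ and $(1+|\xi|)\widehat\varphi(1)$ are integrable. So the profiles are bounded, vanish at infinity, and are smooth by elliptic regularity.

The profiles satisfy \eqref{prof}. Thus $f$ is a constant multiple of $\e^{\phi-z}$, and is integrable. By \eqref{BJ} and Lemma~\ref{conv}, $\widehat u(\xi,1)\to M$ as $\xi\to0$. Hence the mass is $M$ and $f>0$. This proves the lower bound.

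Conversely, let $f>0$ solve \eqref{prof}. Then $f$ is decreasing, and
\begin{equation}\label{prof2}
-z(f'+f)=f(z)\int_0^z\e^{-\tau(z-z')}f(z')\dd z'\ge f^2\,\frac{1-\e^{-\tau z}}\tau ;
\end{equation}
this inequality also appears in \cite{BCD}. Therefore $(\e^{-z}/f)'\ge\e^{-z}(1-\e^{-\tau z})/(\tau z)$. Let $z_0=L^{-2}$. For $z\ge z_0$ we obtain
\[
\frac{\tau\e^{-z}}{f(z)}\ge\ln(1+\tau)-\int_{z_0}^\infty\frac{\e^{-s}}s\dd s\ge L-2\ln L-1 .
\]
For large $\tau$, this gives $\int_{z_0}^\infty f\le\tau/(L-2\ln L-1)$.

It remains to bound $m=\int_0^{z_0}f$. Integrating the equality in \eqref{prof2},
\[
\frac12\int_0^{z_0}\!\!\int_0^{z_0}\e^{-\tau|z-z'|}f(z)f(z')\dd z\dd z'\le-\int_0^{z_0}zf'\dd z\le m .
\]
Divide $[0,z_0]$ into $k=\lceil\tau z_0\rceil$ equal intervals. Keeping only the pairs $z,z'$ in the same interval and using the Cauchy--Schwarz inequality, we see that the left-hand side is at least $m^2/(2\e k)$. Thus $m\le2\e k$, and
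\[
\frac M{4\pi}\le\frac\tau{L-2\ln L-1}+2\e\Bigl(\frac\tau{L^2}+1\Bigr)=\frac{\tau}{L+O(\ln L)} .\qedhere
\]
\end{proof}

\end{document}
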